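\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\innp}[1]{\langle #1\rangle}

\title{Cyclic Coordinate Dual Averaging:\\ Tight Dependence on the Number of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cyclic block coordinate methods evaluate each block of an operator at a different point, and their guarantees for nonlinear problems pay for this with a power of the number of blocks $m$. For variational inequalities with monotone $L$-Lipschitz operators, the bound of Song and Diakonikolas for their method CODER can exceed the bound for full-vector methods by a factor $\sqrt m$. We show that the true factor is $\frac1\pi\ln m+O(1)$. The upper bound holds for all update orders and uses only the Euclidean Lipschitz condition. For a fixed order and a constant step size, a lower bound matches it up to an additive constant. No sequence of orders and step sizes fixed in advance removes the logarithm. Drawing a fresh random order in each pass does remove it: $O(LD^2/\epsilon)$ passes then give accuracy $\epsilon$ on a ball of radius $D$, for every $m$. This is optimal among all randomized methods that access the operator by blocks. The upper bounds follow from two triangular truncation inequalities for nonlinear Lipschitz maps.
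\end{abstract}

\section{Introduction}

Block coordinate methods divide the variables into $m$ blocks and update one block at a time. A cyclic method visits every block once per pass, in an order that is either kept fixed or reshuffled between passes. For many structured problems a pass costs about as much as one evaluation of the full gradient, so the natural benchmark for the number of passes is the iteration count of a full-vector method.

The difficulty in this comparison is that the $m$ partial gradients collected in a pass are evaluated at $m$ different points. Bounding the $m$ resulting errors separately loses a power of $m$, as in the analysis of cyclic gradient descent by Beck and Tetruashvili~\cite{BT}. For quadratic objectives, the errors together are described by a triangular part of the Hessian, and Sun and Hong~\cite{SH} used this to reduce the loss to a polylogarithmic factor. That argument needs one matrix to describe the whole pass, so it does not apply to nonlinear operators.

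For monotone variational inequalities, Song and Diakonikolas~\cite{SD} introduced cyclic coordinate dual averaging with extrapolation (CODER). They proved that its error after $K$ passes is at most $\hat LD^2/K$, where $\hat L$ is defined through blockwise Mahalanobis Lipschitz conditions. The constant $\hat L$ is often smaller than the Euclidean Lipschitz constant $L$, but in general one only has $\hat L\le\sqrt m\,L$. To our knowledge, this worst-case factor has not been improved. We address three questions:
\begin{enumerate}
\item What is the worst-case dependence of CODER on the number of blocks?
\item Can a choice of update orders and step sizes remove this dependence?
\item What is the oracle complexity of block coordinate methods in terms of $L$ and of $\hat L$?
\end{enumerate}
The question of lower bounds in terms of $\hat L$ was raised in the conclusion of~\cite{SD}.

\subsection{Our Contributions}

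As in~\cite{SD}, the problem is to find $x^*\in\dom(g)$ such that
\begin{equation}\label{eq:P}\tag{P}
\innp{F(x),x-x^*}+g(x)-g(x^*)\ge0\qquad\forall x\in\R^d,
\end{equation}
where $F$ is monotone and $L$-Lipschitz and $g$ is convex and block-separable. Given an initial point $x_0$, we measure accuracy by
\[
\Gap(x;u)=\innp{F(u),x-u}+g(x)-g(u),\qquad
\Gap_D(x)=\sup_{u\in\dom(g),\ \|u-x_0\|\le D}\Gap(x;u).
\]

Our main result, Theorem~\ref{thm:main}, proves the convergence theorem of~\cite{SD} without the Mahalanobis condition and with $\hat L$ replaced by $(\frac1\pi\ln m+\frac65)L$, for arbitrary update orders. For $m=10^6$, the worst-case factor drops from $1000$ to less than $6$. With a fresh random order in each pass, the theorem holds in expectation with $4L$ in place of $\hat L$. Both statements include linear convergence for strongly convex $g$.

Section~\ref{sec:lower} shows that the resulting $1/K$ rates are tight; see Table~\ref{tab}. For a fixed order, CODER diverges on a linear problem once its step size exceeds ours by a factor $1+O(1/\ln m)$. For every deterministic schedule of orders and step sizes, and every horizon $K$, some affine problem forces an error of order $LD^2\ln m/K$. Thus reshuffling is faster in the worst case than all such schedules. Finally, every randomized method needs $\Omega(mLD^2/\epsilon)$ block evaluations, already on operators with $\hat L\le L$. Hence reshuffled CODER is optimal in terms of $L$, and the bound of~\cite{SD} is optimal in terms of $\hat L$.

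\begin{table}[ht]
\centering
\caption{Worst-case value of $K\cdot\Gap_D/(LD^2)$ after $K$ passes, or after $O(mK)$ block evaluations in the last row. The first row refers to the supremum over $K$. The upper bound that follows from~\cite{SD} is $\sqrt m$.}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Method & Upper bound & Lower bound\\
\midrule
CODER, fixed order, best constant step & $\frac1\pi\ln m+\frac65$ & $\frac1\pi\ln m-\frac12$\\[2pt]
CODER, best deterministic orders and steps & $\frac1\pi\ln m+\frac65$ & $\Omega(\ln m)$\\[2pt]
CODER, random reshuffling & $4$ & $\Omega(1)$, for all methods\\
\bottomrule
\end{tabular}
\end{table}

The new ingredients of the upper bounds are Lemmas~\ref{lem:det} and~\ref{lem:rand}, which bound the error of a whole pass for any Lipschitz map. They are not specific to CODER. As an illustration, Corollary~\ref{cor:pg} gives logarithmic dependence on $m$ for the plain cyclic proximal gradient method on nonquadratic convex problems.

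\subsection{Related Work}

The algorithm we study and the estimation sequence argument in Lemma~\ref{lem:gap} are due to~\cite{SD}. Mahalanobis conditions of the same kind were later used for accelerated methods~\cite{LSD}, for nonconvex minimization~\cite{CSWD}, and for an adaptive cyclic method for~\eqref{eq:P}~\cite{WCD}. A block method for~\eqref{eq:P} based on independent sampling is given in~\cite{Dia}. Full-vector methods attain the rate $O(LD^2/K)$~\cite{Nem}.

For matrices, it is classical that triangular truncation has norm $\frac1\pi\ln m+O(1)$~\cite{KP,ACN}. This is the estimate used in~\cite{SH}, and together with~\cite{SD} it already gives a logarithmic bound when $F$ is affine. Our proof for nonlinear maps starts from the square-root factorization of the summation matrix, which goes back at least to Bennett~\cite{Ben}. It uses only bounds on sums over intervals, as do maximal inequalities of Rademacher--Menshov type~\cite{Mor}.

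Oswald and Zhou~\cite{OZ} showed that random reordering improves the triangular truncation bounds for positive semidefinite linear systems. In terms of coordinatewise smoothness constants, cyclic coordinate descent can be much slower than its randomized version~\cite{SY}, and Li and Sun~\cite{LS} recently proved that reshuffling closes this gap for smooth strongly convex minimization. Their bound is finer than ours on that class. Its proof relies on the decrease of an objective function, which is not available for~\eqref{eq:P}.

Lower bounds for full-vector methods appear in~\cite{OX}. Our oracle lower bound combines known devices: a shift operator of the type used in~\cite{PR}, random rotations~\cite{WS,CDHS}, and a direct sum over blocks, as used for linear-span methods in~\cite{LG}.

\section{Notation and Lipschitz Inequalities for a Pass}\label{sec:prelim}

The norm $\|\cdot\|$ is Euclidean. The coordinates of $\R^d$ are partitioned into $m$ nonempty blocks, and $x^j$ and $F^j$ denote the $j$th blocks of $x$ and $F$. An \emph{order} is a permutation $\sigma$ of $\{1,\dots,m\}$. We write $\prox_g(z)=\arg\min_x\{g(x)+\frac12\|x-z\|^2\}$ and $h_n=\sum_{i=1}^n1/i$.

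\begin{assumption}\label{a:F}
$F:\R^d\to\R^d$ is monotone and $L$-Lipschitz, and~\eqref{eq:P} has a solution.
\end{assumption}

\begin{assumption}\label{a:g}
$g(x)=\sum_{j=1}^mg^j(x^j)$ is proper and lower semicontinuous, and $g-\frac\gamma2\|\cdot\|^2$ is convex for some $\gamma\ge0$.
\end{assumption}

By Minty's lemma, $x^*$ solves~\eqref{eq:P} if and only if $\Gap(x;x^*)\ge0$ for all $x$.

\paragraph{The Mahalanobis condition}
The analysis in~\cite{SD} assumes that $\|F^j(x)-F^j(y)\|^2\le(x-y)^TQ^j(x-y)$ for some positive semidefinite matrices $Q^j$. It sets $\hat L^2=\|\sum_j\widehat Q^j\|$, where $\widehat Q^j$ is obtained from $Q^j$ by zeroing the rows and columns of blocks $1,\dots,j-1$. The next example shows that a better choice of the matrices $Q^j$ cannot remove the factor $\sqrt m$.

\begin{example}
Let $d=m$ and $F(x)=x+N(x)$, where $N^j(x)=\min\{1,\max\{0,x^m-j+1\}\}$. Since $\sum_j|N^j(x)-N^j(y)|\le|x^m-y^m|$, the map $N$ is nonexpansive. So $F$ is monotone and $2$-Lipschitz. Moving $x^m$ from $j-1$ to $j$ changes $F^j$ by at least one. Hence $\widehat Q^j_{mm}=Q^j_{mm}\ge1$ for every $j$, and $\hat L\ge\sqrt m$.
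\end{example}

\paragraph{Arbitrary orders}
A \emph{pass in order $\sigma$} is a sequence $y_0,\dots,y_m\in\R^d$ such that $y_t-y_{t-1}$ is supported on block $\sigma(t)$. Its \emph{collected operator} is the vector $p\in\R^d$ given by
\[
p^{\sigma(t)}=F^{\sigma(t)}(y_{t-1}),\qquad 1\le t\le m.
\]
We compare $p$ with $F(y_m)$ in terms of the Landau constants
\[
G_m=\sum_{r=0}^{m-1}c_r^2,\qquad c_r=4^{-r}\binom{2r}{r}.
\]
Wallis' inequality $c_r^2\le1/(\pi r)$ and the bound $h_{m-1}\le\ln m+0.58$ give
\begin{equation}\label{eq:G}
1\le G_m\le\tfrac1\pi\ln m+\tfrac65 .
\end{equation}

\begin{lemma}\label{lem:interval}
For $0\le i,j<m$, let $\Gamma_{ij}=\sum_{r=0}^{\min\{i,j\}}c_{i-r}c_{j-r}$. There are weights $\omega_I\ge0$, indexed by the intervals $I\subseteq\{0,\dots,m-1\}$, such that $\Gamma_{ij}=\sum_{I\ni i,j}\omega_I$ for all $i,j$.
\end{lemma}

\begin{proof}
For $i\le j$, let $\delta_{ij}=\Gamma_{ij}-\Gamma_{i-1,j}$, where $\Gamma_{-1,j}=0$. We claim that
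\begin{equation}\label{eq:delta}
\delta_{ij}=c_ic_j\,\frac{2j+1}{2j+1-2i}.
\end{equation}
For $i=0$, both sides equal $c_j$. For $i\ge1$, the identity $\Gamma_{ij}=c_ic_j+\Gamma_{i-1,j-1}$ gives $\delta_{ij}=\delta_{i-1,j-1}+(c_i-c_{i-1})c_j$. By induction on $i$ and the relation $(2r-1)c_{r-1}=2rc_r$,
\[
\delta_{ij}=\frac{c_ic_j}{2i-1}\Big(\frac{4ij}{2j+1-2i}-1\Big)=\frac{c_ic_j}{2i-1}\cdot\frac{(2i-1)(2j+1)}{2j+1-2i},
\]
which is~\eqref{eq:delta}. Both $c_j$ and the fraction in~\eqref{eq:delta} are positive and nonincreasing in $j\ge i$. So, with the convention $\delta_{i,m}=0$, the weights $\omega_{[a,b]}=\delta_{ab}-\delta_{a,b+1}$ are nonnegative. For $i\le j$, telescoping twice gives $\sum_{a\le i}\sum_{b\ge j}\omega_{[a,b]}=\sum_{a\le i}\delta_{aj}=\Gamma_{ij}$.
\end{proof}

\begin{lemma}\label{lem:det}
If $F$ is $L$-Lipschitz, then every pass satisfies $\|F(y_m)-p\|\le G_mL\|y_m-y_0\|$.
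\end{lemma}

\begin{proof}
All indices range over $\{0,\dots,m-1\}$. Let $d_i=F(y_{i+1})-F(y_i)$ and $t_i=\|y_{i+1}-y_i\|^2$, and let $P_i$ be the orthogonal projection onto block $\sigma(i+1)$. The increments of a pass are orthogonal, so for every interval $I=[a,b]$,
\begin{equation}\label{eq:int}
\Big\|\sum_{i\in I}d_i\Big\|^2=\|F(y_{b+1})-F(y_a)\|^2\le L^2\sum_{i\in I}t_i.
\end{equation}
Since $\sum_{r\ge0}c_rz^r=(1-z)^{-1/2}$, we have $\sum_{r=j}^ic_{r-j}c_{i-r}=1$ for $j\le i$. With $v_r=\sum_{i\ge r}c_{i-r}d_i$, it follows that
\[
P_j(F(y_m)-p)=P_j\sum_{i\ge j}d_i=\sum_{r\ge j}c_{r-j}P_jv_r.
\]
By Cauchy--Schwarz, the squared norm of this vector is at most $G_m\sum_r\|P_jv_r\|^2$. Summing over $j$ gives $\|F(y_m)-p\|^2\le G_m\sum_r\|v_r\|^2$. By Lemma~\ref{lem:interval} and~\eqref{eq:int},
\[
\sum_r\|v_r\|^2=\sum_{i,j}\Gamma_{ij}\innp{d_i,d_j}=\sum_I\omega_I\Big\|\sum_{i\in I}d_i\Big\|^2\le L^2\sum_i\Gamma_{ii}t_i\le G_mL^2\|y_m-y_0\|^2.\qedhere
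\]
\end{proof}

\paragraph{Random orders}
In an algorithm, the increments of a pass depend on the order, so we cannot average over $\sigma$ while holding them fixed. It is enough that they do not depend on the part of the order that is still to come.

\begin{lemma}\label{lem:rand}
Let $F$ be $L$-Lipschitz and let $\sigma$ be uniformly random. Consider a pass in order $\sigma$ in which $y_0$ is deterministic and each $y_t$ is a function of $\sigma(1),\dots,\sigma(t)$. Then
\[
\E\|p-F(y_0)\|^2\le9L^2\,\E\|y_m-y_0\|^2,\qquad
\E\|F(y_m)-p\|^2\le16L^2\,\E\|y_m-y_0\|^2.
\]
\end{lemma}

\begin{proof}
We index time by the number $n$ of unvisited blocks. For $1\le n<m$, let
\[
Y_n=F^{\sigma(m)}(y_{m-n})-F^{\sigma(m)}(y_0),\qquad s_n=\E\|y_{m-n}-y_{m-n-1}\|^2,
\]
and let $Y_n=0$ and $s_n=0$ for $n\ge m$. Given $\sigma(1),\dots,\sigma(m-n)$, the points $y_0,\dots,y_{m-n}$ are determined, and each of $\sigma(m-n+1)$ and $\sigma(m)$ is uniform on the $n$ unvisited blocks. This has two consequences:
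\begin{equation}\label{eq:Y}
\E\|p-F(y_0)\|^2=\sum_{n\ge1}\E\|Y_n\|^2,\qquad
\E\|Y_n-Y_{4n}\|^2\le\frac{L^2}{n}\sum_{n\le r<4n}s_r.
\end{equation}
For the second, note that $Y_n-Y_{4n}$ is block $\sigma(m)$ of $F(y_{m-n})-F(y_{\max\{m-4n,0\}})$ when $n<m$. In conditional expectation, this block carries at most a fraction $1/n$ of the squared norm.

For every $x>0$ we have $\sum_{x/4<n\le x}1/n\le\frac{11}6$. Indeed, if $n_0$ is the smallest index in the sum, then all indices lie in $[n_0,4n_0)$, and those in $[in_0,(i+1)n_0)$ contribute at most $1/i$. Taking $x=r/4^\ell$ and using~\eqref{eq:Y}, we obtain for each $\ell\ge0$
\[
\sum_{n\ge1}\E\|Y_{4^\ell n}-Y_{4^{\ell+1}n}\|^2\le\frac{L^2}{4^\ell}\sum_{r\ge1}s_r\sum_{r/4^{\ell+1}<n\le r/4^\ell}\frac1n\le\frac{11L^2}{6\cdot4^\ell}\,\E\|y_m-y_0\|^2.
\]
Since $Y_n=\sum_{\ell\ge0}(Y_{4^\ell n}-Y_{4^{\ell+1}n})$, Minkowski's inequality gives
\[
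\sum_{n\ge1}\E\|Y_n\|^2\le\Big(\sum_{\ell\ge0}2^{-\ell}\Big)^2\frac{11L^2}{6}\,\E\|y_m-y_0\|^2\le9L^2\,\E\|y_m-y_0\|^2.
\]
This is the first claim. The second follows from $\|F(y_m)-F(y_0)\|\le L\|y_m-y_0\|$ and another application of Minkowski's inequality.
\end{proof}

\section{CODER with Arbitrary and Random Orders}\label{sec:upper}

Algorithm~\ref{alg} is the method of~\cite{SD}, written with a free parameter $\Lambda$ and with an order that may change between passes. The original method has $\Lambda=\hat L$ and always uses the order $1,\dots,m$.

\begin{algorithm}[ht]
\caption{CODER~\cite{SD} with orders $\sigma_1,\sigma_2,\dots$}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x_0\in\dom(g)$, $\gamma\ge0$, $\Lambda>0$
\STATE \textbf{Initialization:} $p_0=F(x_0)$, $z_0=0$, $a_0=A_0=0$, $y=x_0$
\FOR{$k=1$ to $K$}
\STATE $a_k=\frac{1+\gamma A_{k-1}}{2\Lambda}$, $A_k=A_{k-1}+a_k$
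\FOR{$j=\sigma_k(1),\dots,\sigma_k(m)$}
\STATE $p_k^j=F^j(y)$
\STATE $q_k^j=p_k^j+\frac{a_{k-1}}{a_k}\big(F^j(x_{k-1})-p_{k-1}^j\big)$
\STATE $z_k^j=z_{k-1}^j+a_kq_k^j$
\STATE $x_k^j=\prox_{A_kg^j}(x_0^j-z_k^j)$, $y^j=x_k^j$
\ENDFOR
\ENDFOR
\STATE \textbf{return} $\tilde x_K=\frac1{A_K}\sum_{k=1}^Ka_kx_k$ and $x_K$
\end{algorithmic}
\end{algorithm}

We write $\Delta_k=x_k-x_{k-1}$, $e_k=F(x_k)-p_k$ and $\mu_k=1+\gamma A_k$. Summing the updates of $z_k$ gives
\begin{equation}\label{eq:closed}
x_k=\prox_{A_kg}\Big(x_0-\sum_{i<k}a_iF(x_i)-a_kp_k\Big).
\end{equation}
The next lemma is the argument of~\cite[Section~3]{SD}, stopped before any Lipschitz condition is used. Its error term does not depend on $u$, which will allow a supremum over $u$ inside the expectation.

\begin{lemma}\label{lem:gap}
Under Assumptions~\ref{a:F} and~\ref{a:g}, for any orders, all $k\ge1$ and all $u\in\dom(g)$,
\[
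A_k\Gap(\tilde x_k;u)+\frac{\mu_k}4\|u-x_k\|^2\le\frac12\|u-x_0\|^2+\sum_{i=1}^k\frac{\mu_{i-1}}4\Big(\frac{\|e_i\|^2}{\Lambda^2}-\|\Delta_i\|^2\Big).
\]
\end{lemma}

\begin{proof}
By monotonicity of $F$ and convexity of $g$,
\[
A_k\Gap(\tilde x_k;u)\le S_k(u):=\sum_{i=1}^ka_i\big(\innp{F(x_i),x_i-u}+g(x_i)-g(u)\big).
\]
Let $\psi_k(u)=\frac12\|u-x_0\|^2+\sum_{i=1}^ka_i(\innp{q_i,u-x_i}+g(u)-g(x_i))$. This function is $\mu_k$-strongly convex and is minimized at $x_k$. Hence $\psi_i(x_i)=\psi_{i-1}(x_i)\ge\psi_{i-1}(x_{i-1})+\frac{\mu_{i-1}}2\|\Delta_i\|^2$, and
\begin{equation}\label{eq:psi}
\psi_k(u)\ge\frac{\mu_k}2\|u-x_k\|^2+\sum_{i=1}^k\frac{\mu_{i-1}}2\|\Delta_i\|^2.
\end{equation}
Since $a_i(F(x_i)-q_i)=a_ie_i-a_{i-1}e_{i-1}$, summation by parts gives
\[
S_k(u)=\frac12\|u-x_0\|^2-\psi_k(u)+a_k\innp{e_k,x_k-u}-\sum_{i=1}^{k-1}a_i\innp{e_i,\Delta_{i+1}}.
\]
By Young's inequality and $a_i=\mu_{i-1}/(2\Lambda)$, every vector $v$ satisfies
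\[
a_i|\innp{e_i,v}|\le\frac{a_i^2}{\mu_i}\|e_i\|^2+\frac{\mu_i}4\|v\|^2\le\frac{\mu_{i-1}}{4\Lambda^2}\|e_i\|^2+\frac{\mu_i}4\|v\|^2.
\]
Applying this to the $k$ inner products and using~\eqref{eq:psi} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:F} and~\ref{a:g} hold, let $x^*$ solve~\eqref{eq:P}, and for the iterates of Algorithm~\ref{alg} define
\[
Z_k=\sup_{u\in\dom(g)}\Big\{A_k\Gap(\tilde x_k;u)+\frac{1+\gamma A_k}4\|u-x_k\|^2-\frac12\|u-x_0\|^2\Big\}.
\]
\begin{enumerate}
\item[(i)] If $\Lambda\ge G_mL$, and in particular if $\Lambda=(\frac1\pi\ln m+\frac65)L$, then $Z_k\le0$ for all $k\ge1$ and all sequences of orders.
\item[(ii)] If $\Lambda\ge4L$ and the orders are independent and uniformly random, then $\E Z_k\le0$ for all $k\ge1$.
\end{enumerate}
Consequently, surely in case (i) and in expectation in case (ii),
\[
\Gap_D(\tilde x_k)\le\frac{D^2}{2A_k}\le\frac{\Lambda D^2}k,\qquad
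\|x_k-x^*\|^2\le\frac{2\|x_0-x^*\|^2}{1+\gamma A_k},
\]
where $A_k\ge\frac1{2\Lambda}\max\{k,(1+\frac\gamma{2\Lambda})^{k-1}\}$.
\end{theorem}

\begin{proof}
The values of $y$ during iteration $i$ form a pass in order $\sigma_i$ from $x_{i-1}$ to $x_i$, with collected operator $p_i$. In case (i), Lemma~\ref{lem:det} gives $\|e_i\|\le\Lambda\|\Delta_i\|$, so the sum in Lemma~\ref{lem:gap} is nonpositive. In case (ii), condition on $\sigma_1,\dots,\sigma_{i-1}$. The value of $y$ after $t$ further updates is a function of $\sigma_i(1),\dots,\sigma_i(t)$, so Lemma~\ref{lem:rand} gives $\E\|e_i\|^2\le\Lambda^2\E\|\Delta_i\|^2$. The weights $\mu_i$ are deterministic, so the sum in Lemma~\ref{lem:gap} has nonpositive expectation. In both cases this sum is an upper bound on $Z_k$.

The two consequences follow from $A_k\Gap_D(\tilde x_k)\le Z_k+D^2/2$ and from $\Gap(\tilde x_k;x^*)\ge0$. The bound on $A_k$ follows from $A_k=(1+\frac\gamma{2\Lambda})A_{k-1}+\frac1{2\Lambda}$.
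\end{proof}

\begin{remark}
For the order $1,\dots,m$, the Mahalanobis condition gives $\|e_k\|\le\hat L\|\Delta_k\|$. So part (i) then holds with $\Lambda=\min\{\hat L,G_mL\}$, and nothing is lost on problems with small $\hat L$. Also, the proof bounds $S_k(u)$, which dominates $A_k\Gap(\tilde x_k;u)$. By the usual convexity argument, the same rates therefore hold for the optimality gap in composite minimization and for the duality gap in convex-concave min-max problems on bounded domains.
\end{remark}

For minimization problems, Lemma~\ref{lem:det} also applies without extrapolation. The proof below is the standard descent argument of~\cite{BT,SH}, with Lemma~\ref{lem:det} in place of the matrix estimate.

\begin{corollary}\label{cor:pg}
Let $f$ be convex with $L$-Lipschitz gradient $F$, let $g$ satisfy Assumption~\ref{a:g}, and let $x^*$ minimize $\Phi=f+g$. Suppose that $\|x-x^*\|\le R$ whenever $\Phi(x)\le\Phi(x_0)$. With $\Lambda=G_mL$ and any orders, the cyclic proximal gradient method $x_k^j=\prox_{g^j/\Lambda}(x_{k-1}^j-p_k^j/\Lambda)$ satisfies
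\[
\Phi(x_k)-\Phi(x^*)\le\frac{16G_mLR^2}k .
\]
\end{corollary}

\begin{proof}
Let $\epsilon_k=\Phi(x_k)-\Phi(x^*)$. Since $\Lambda\ge L$, summing the decrease of the block updates gives $\epsilon_{k-1}-\epsilon_k\ge\frac\Lambda2\|\Delta_k\|^2$. The vector $e_k-\Lambda\Delta_k$ is a subgradient of $\Phi$ at $x_k$, so Lemma~\ref{lem:det} gives $\epsilon_k\le2\Lambda R\|\Delta_k\|$. With $C=16\Lambda R^2$, we get $\epsilon_1\le C$ and $\epsilon_{k-1}\ge\epsilon_k+2\epsilon_k^2/C$. If $\epsilon_k>C/k$ for some $k\ge2$, then $\epsilon_{k-1}>C(k+2)/k^2\ge C/(k-1)$. The claim follows by induction.
\end{proof}

\paragraph{Computational considerations}
A pass uses $2m$ block evaluations, whatever the order. The vectors $e_k$ and $\Delta_k$ are available to the algorithm, so it can detect an unfavorable order and discard the pass. This makes the dimension-free guarantee hold with certainty, and only the running time remains random.

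\begin{corollary}
Let Assumptions~\ref{a:F} and~\ref{a:g} hold and let $\Lambda=9L$. Repeat each iteration of Algorithm~\ref{alg} from its initial state, with fresh random orders, until $\|e_k\|\le\Lambda\|\Delta_k\|$. Then $Z_k\le0$ for all $k$, and each attempt succeeds with conditional probability at least $5/9$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:gap}. For the second, condition on the past. Let $\bar x$ be the right-hand side of~\eqref{eq:closed} with $F(x_{k-1})$ in place of $p_k$, so that $\delta=\|\bar x-x_{k-1}\|$ does not depend on $\sigma_k$. Let $X=\|p_k-F(x_{k-1})\|/L$. Since $\prox_{A_kg}$ is $(1/\mu_k)$-Lipschitz, $|\|\Delta_k\|-\delta|\le X/18$. Lemma~\ref{lem:rand} gives $(\E X^2)^{1/2}\le3\delta+\frac16(\E X^2)^{1/2}$, that is, $(\E X^2)^{1/2}\le3.6\,\delta$. By Markov's inequality, $X\le5.4\,\delta$ with probability at least $5/9$. On this event $\|\Delta_k\|\ge0.7\,\delta$, so $X\le8\|\Delta_k\|$ and $\|e_k\|\le LX+L\|\Delta_k\|\le9L\|\Delta_k\|$.
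\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\gamma=0$. An \emph{$(L,D)$-instance} is a problem with $m$ blocks that satisfies Assumptions~\ref{a:F} and~\ref{a:g}, together with an initial point within distance $D$ of a solution. Rescaling space and the operator, with the step sizes rescaled accordingly, does not change $\Gap_D/(LD^2)$. We may therefore choose convenient values of $L$ and $D$ in the proofs.

Short steps are slow even when the operator is constant.

\begin{lemma}\label{lem:short}
Run Algorithm~\ref{alg} with any orders and any positive steps $a_1,\dots,a_K$. There is an $(L,D)$-instance with
\[
\Gap_D(\tilde x_K)\ge\frac{D^2}{4S},\qquad\text{where }S=\frac1{A_K}\sum_{k=1}^Ka_kA_k\le A_K.
\]
For the constant step $a_k=1/(2\Lambda)$, this bound equals $\Lambda D^2/(K+1)$.
\end{lemma}

\begin{proof}
Let $g$ be the indicator of $[0,D]^m$, let $x_0=0$, and let $F\equiv(-c,0,\dots,0)$ with $c=D/(2S)$. Then $x^*=(D,0,\dots,0)$ is a solution and $x_k^1\le cA_k$. Hence $\Gap(\tilde x_K;x^*)\ge c(D-cS)=D^2/(4S)$.
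\end{proof}

To rule out long steps, we use the classical example for triangular truncation. Let $H_n$ be the skew-symmetric $n\times n$ matrix with entries $(H_n)_{ij}=1/(j-i)$ for $i\ne j$. Hilbert's inequality states that $\|H_n\|\le\pi$~\cite{MV}.

\paragraph{A fixed order}
Write $H_m=U-U^T$, where $U$ is strictly upper triangular and entrywise nonnegative. Let $\rho$ denote the spectral radius.

\begin{lemma}\label{lem:rho}
$\rho(3U+U^T)\ge4\ln m-6$.
\end{lemma}

\begin{proof}
Let $v_j=j(m+1-j)$. Fix $j$, and put $n=m+1-j$ and $t=j/n$. Since $v_{j+r}=jn+r(n-j)-r^2$ and $v_{m+1}=0$,
\[
\frac{(Uv)_j}{v_j}=\frac1{jn}\sum_{r=1}^n\frac{v_{j+r}}r=h_n-1+\frac{n-1}{2j}.
\]
By symmetry, $(U^Tv)_j/v_j=h_j-1+\frac{j-1}{2n}$. The trapezoid rule gives $h_n\ge\ln n+\frac12+\frac1{2n}$, and so
\[
\frac{((3U+U^T)v)_j}{v_j}\ge4\ln(m+1)-3+\Big[\frac t2-3\ln(1+t)\Big]+\Big[\frac3{2t}-\ln\Big(1+\frac1t\Big)\Big].
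\]
The first bracket is smallest at $t=5$, where it exceeds $-3$. The second is nonnegative. Finally, if $M$ is a nonnegative matrix and $Mv\ge\lambda v$ for a positive vector $v$, then $\rho(M)\ge\lambda$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Consider Algorithm~\ref{alg} with the order $1,\dots,m$ in every pass. If $0<\Lambda\le(\frac1\pi\ln m-\frac12)L$, then on the $(L,D)$-instance
\[
F(x)=\tfrac L\pi H_mx,\qquad g=0,\qquad x_0=(D/2,0,\dots,0),
\]
we have $\limsup_k\Gap_D(\tilde x_k)=\infty$. Consequently, let $C_m$ be the infimum of all $C$ such that, for some $\Lambda$, the bound $\Gap_D(\tilde x_K)\le CLD^2/K$ holds for all $K$ and all $(L,D)$-instances. Then
\[
\tfrac1\pi\ln m-\tfrac12\le C_m\le\tfrac1\pi\ln m+\tfrac65 .
\]
\end{theorem}

\begin{proof}
Let $a=1/(2\Lambda)$, $\beta=aL/\pi$ and $x_{-1}=x_0$. Then $ap_k=\beta(Ux_{k-1}-U^Tx_k)$ and $ae_k=\beta U\Delta_k$. The iteration $\Delta_k=-a(p_k+e_{k-1})$ can be written in the two forms
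\begin{align}
(I-\beta U^T)x_k&=(I-2\beta U)x_{k-1}+\beta Ux_{k-2},\label{eq:rec1}\\
\Delta_k&=-aF(x_k)+\beta U(\Delta_k-\Delta_{k-1}).\label{eq:rec2}
\end{align}
For $s\ge1$, consider the continuous function
\[
\varphi(s)=\frac{\beta\,\rho\big(s^2U^T+(1+2s)U\big)}{s^2+s}.
\]
The hypothesis gives $\beta\ge1/(2\ln m-\pi)$, so $\varphi(1)>1$ by Lemma~\ref{lem:rho}. As $s\to\infty$, $\varphi(s)\to\beta\rho(U^T)=0$. Hence $\varphi(s)=1$ for some $s>1$. The matrix in the definition of $\varphi(s)$ is nonnegative and irreducible. By the Perron--Frobenius theorem it has a positive left eigenvector $w$ for its spectral radius. The eigenvector equation rearranges to
\begin{equation}\label{eq:perron}
w^T\big(sI-(1+2s)\beta U\big)=-s^2w^T(I-\beta U^T).
\end{equation}
Let $\zeta_k=w^T\big(s(I-\beta U^T)x_k-\beta Ux_{k-1}\big)$. By~\eqref{eq:rec1} and~\eqref{eq:perron}, $\zeta_k=-s\zeta_{k-1}$. Since $Ux_0=0$, \eqref{eq:perron} also gives $\zeta_0=-w^Tx_0\ne0$. Thus $|\zeta_k|$ grows exponentially.

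By skew-symmetry, $\Gap(x;u)=-\innp{u,F(x)}$. Every $u$ with $\|u\|\le D/2$ is within distance $D$ of $x_0$, so $\Gap_D(x)\ge\frac D2\|F(x)\|$. Suppose that $\Gap_D(\tilde x_k)$ is bounded. Then $F(x_k)=kF(\tilde x_k)-(k-1)F(\tilde x_{k-1})=O(k)$. As $U$ is strictly upper triangular, reading~\eqref{eq:rec2} from the last coordinate to the first gives $\Delta_k=O(k)$. Hence $\zeta_k=O(k^2)$, a contradiction.

For the remaining values of $\Lambda$, Lemma~\ref{lem:short} with $K\to\infty$ forces $C\ge\Lambda/L$. This proves the lower bound on $C_m$. The upper bound is Theorem~\ref{thm:main}(i).
\end{proof}

\paragraph{Deterministic schedules}
One might hope to avoid the logarithm by alternating forward and backward passes, by using a pseudorandom sequence of orders, or by taking occasional long steps. The next lemma excludes all of these. Its proof is in Appendix~\ref{app:long}.

\begin{lemma}\label{lem:long}
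Let $m\ge2^{12}$. Fix orders $\sigma_1,\dots,\sigma_K$ and positive steps $a_1,\dots,a_K$ with $A_K>40K/(L\ln m)$. There is an $(L,D)$-instance, with $F$ affine and $g$ the indicator of a product of intervals, on which $\Gap_D(\tilde x_K)\ge mLD^2/15$.
\end{lemma}

\begin{theorem}\label{thm:schedule}
Let $m\ge2^{12}$ and $K\ge1$. For any orders $\sigma_1,\dots,\sigma_K$ and any positive steps $a_1,\dots,a_K$, there is an $(L,D)$-instance with affine $F$ on which Algorithm~\ref{alg} has
\[
\Gap_D(\tilde x_K)\ge\frac{LD^2\ln m}{160K}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:short} if $A_K\le40K/(L\ln m)$, and Lemma~\ref{lem:long} otherwise.
\end{proof}

\begin{remark}
Theorems~\ref{thm:fixed} and~\ref{thm:schedule} concern CODER, which acts on each block evaluation immediately. They cannot extend to all deterministic methods, because a method that postpones its updates to the end of a pass can simulate a full-vector method.
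\end{remark}

\paragraph{Arbitrary block coordinate methods}
A \emph{block query} specifies any pair $(j,x)$ and returns $F^j(x)$. The proof of the following theorem is in Appendix~\ref{app:oracle}.

\begin{theorem}\label{thm:oracle}
Let $m,K\ge1$, and let all blocks have dimension $n$, where $n$ is sufficiently large in terms of $m$ and $K$. Let $x_0=0$ and let $g$ be the indicator of $\{x:\max_j\|x^j\|\le D/\sqrt m\}$. For every randomized algorithm that makes at most $mK$ block queries, there is a monotone $L$-Lipschitz operator with $\hat L\le L$ for which the output $\bar x$ satisfies
\[
\Gap_D(\bar x)\ge\frac{LD^2}{100K}
\]
with probability at least $1/2$.
\end{theorem}

For $\epsilon\le LD^2/200$, Theorem~\ref{thm:oracle} shows that the $O(mLD^2/\epsilon)$ block queries used by reshuffled CODER are optimal up to an absolute constant. In the same way, the $O(m\hat LD^2/\epsilon)$ block queries guaranteed in~\cite{SD} are optimal under the Mahalanobis condition.

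\section{Conclusion}

For monotone Lipschitz variational inequalities, the worst-case cost of running CODER in a fixed cyclic order is a factor $\frac1\pi\ln m+O(1)$. Other deterministic schedules can improve this by at most a constant factor, while random reshuffling gives the optimal rate with no dependence on $m$. We have not determined the leading constant for general deterministic schedules, and our oracle lower bound uses blocks of large dimension. Since the inequalities of Section~\ref{sec:prelim} require only Lipschitz continuity, they may also be useful for accelerated, variance-reduced and nonconvex cyclic methods.

\begin{thebibliography}{99}\small
\bibitem{ACN} J.~R. Angelos, C.~C. Cowen, and S.~K. Narayan, \emph{Triangular truncation and finding the norm of a Hadamard multiplier}, Linear Algebra Appl., 170 (1992).
\bibitem{BT} A.~Beck and L.~Tetruashvili, \emph{On the convergence of block coordinate descent type methods}, SIAM J. Optim., 23 (2013).
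\bibitem{Ben} G.~Bennett, \emph{Schur multipliers}, Duke Math. J., 44 (1977).
\bibitem{CSWD} X.~Cai, C.~Song, S.~J. Wright, and J.~Diakonikolas, \emph{Cyclic block coordinate descent with variance reduction for composite nonconvex optimization}, in Proc. ICML, 2023.
\bibitem{CDHS} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, \emph{Lower bounds for finding stationary points I}, Math. Program., 184 (2020).
\bibitem{Dia} J.~Diakonikolas, \emph{A block coordinate and variance-reduced method for generalized variational inequalities of Minty type}, arXiv:2411.00979, 2024.
\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math., 34 (1970).
\bibitem{LG} M.~Li and P.~Grigas, \emph{Direct spectral acceleration of first-order methods for saddle point problems with bilinear coupling}, arXiv:2602.23727, 2026.
\bibitem{LS} X.~Li and R.~Sun, \emph{Tight complexity of randomly permuted coordinate descent}, arXiv:2612.09654, 2026.
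\bibitem{LSD} C.~Y. Lin, C.~Song, and J.~Diakonikolas, \emph{Accelerated cyclic coordinate dual averaging with extrapolation for composite convex optimization}, in Proc. ICML, 2023.
\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2), 8 (1974).
\bibitem{Mor} F.~M\'oricz, \emph{Moment inequalities and the strong laws of large numbers}, Z. Wahrsch. Verw. Gebiete, 35 (1976).
\bibitem{Nem} A.~Nemirovski, \emph{Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems}, SIAM J. Optim., 15 (2004).
\bibitem{OZ} P.~Oswald and W.~Zhou, \emph{Random reordering in SOR-type methods}, arXiv:1510.04727, 2015.
\bibitem{OX} Y.~Ouyang and Y.~Xu, \emph{Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems}, Math. Program., 185 (2021).
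\bibitem{PR} J.~Park and E.~K. Ryu, \emph{Exact optimal accelerated complexity for fixed-point iterations}, in Proc. ICML, 2022.
\bibitem{SD} C.~Song and J.~Diakonikolas, \emph{Cyclic coordinate dual averaging with extrapolation}, SIAM J. Optim., 33 (2023); arXiv:2102.13244.
\bibitem{SH} R.~Sun and M.~Hong, \emph{Improved iteration complexity bounds of cyclic block coordinate descent for convex problems}, in Proc. NIPS, 2015; arXiv:1512.04680.
\bibitem{SY} R.~Sun and Y.~Ye, \emph{Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version}, Math. Program., 185 (2021).
\bibitem{WCD} Y.~Wei, X.~Cai, and J.~Diakonikolas, \emph{Adaptive delayed-update cyclic algorithm for variational inequalities}, arXiv:2603.29128, 2026.
\bibitem{WS} B.~Woodworth and N.~Srebro, \emph{Tight complexity bounds for optimizing composite objectives}, in Proc. NIPS, 2016.
\end{thebibliography}

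\appendix

\section{Proof of Lemma~\ref{lem:long}}\label{app:long}

The instance is a chain of stages, one for each selected pass with a long step. A stage is a copy of $H_{m-1}$ arranged in the order of its pass. It stays at zero until that pass, amplifies its input during the pass, and then holds its output for the next stage. Nonnegativity constraints prevent cancellation in the average $\tilde x_K$.

\paragraph{Selecting passes}
Take $L=5$ and set
\[
M=m-1,\qquad r=\lceil\sqrt m\,\rceil,\qquad h=h_r,\qquad\tau=2/h,\qquad n=\lfloor(m-3)/r\rfloor .
\]
For $m\ge2^{12}$ we have $n\ge\sqrt m-3$ and
\begin{equation}\label{eq:num}
h\ge\tfrac12\ln m\ge4,\qquad\tau^2\ge1/m,\qquad2^{n-3}\ge m^4 .
\end{equation}
Call pass $k$ \emph{long} if $a_k\ge\tau$. Since $A_K>8K/\ln m\ge2K\tau$, the steps of the long passes sum to more than $A_K/2$. If the first long pass has step at least $A_K/4$, select only that pass. Otherwise select all long passes except the first. Denote the selected passes by $k_1<\dots<k_J$, and let $\alpha_l=a_{k_l}$ and $B_l=A_{k_l-1}$. Then
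\begin{equation}\label{eq:select}
\alpha_l\ge\tau,\qquad\sum_{l=1}^J\alpha_l\ge A_K/4,\qquad B_1\ge\tau\ \text{ if }J\ge2.
\end{equation}
Define $\nu_l\in\R^M$ by $\nu_l^1=1$ and $\nu_l^j=\alpha_l\sum_{i<j}\nu_l^i/(j-i)$ for $j\ge2$. Let $\theta_1=\frac1{B_1}\sum_{i<k_1}a_iA_i$, with $\theta_1=0$ if $k_1=1$, and let $s_1=\alpha_1(A_{k_1}-\theta_1)$. Recursively, set $R_l=s_l\nu_l^M$ for $l\le J$ and
\[
\theta_{l+1}=R_l\Big(1-\frac{B_l}{B_{l+1}}\Big),\qquad s_{l+1}=\alpha_{l+1}R_l\frac{B_l}{B_{l+1}}\qquad(l<J).
\]
All these numbers are nonnegative.

\paragraph{The instance}
The variables are two scalars $\xi_0$ and $b$, and vectors $w_1,\dots,w_J\in\R^M$. We write $\xi_l=w_l^M$ for $l\ge1$. Place $\xi_0$ in block $\sigma_{k_1}(1)$, $b$ in block $\sigma_{k_1}(2)$, and the coordinate $w_l^j$ in block $\sigma_{k_l}(j+1)$. The function $g$ constrains all variables to be nonnegative and also imposes $\xi_l\le R_l$ for $1\le l<J$. The initial point is zero. With the convention $w_{J+1}^1=0$, the components of $F$ are
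\begin{align*}
F_{\xi_0}&=-1+b+w_1^1,\qquad F_b=\theta_1-\xi_0,\\
F_{w_l^j}&=(H_Mw_l)^j+\mathbf 1_{\{j=1\}}(\theta_l-\xi_{l-1})+\mathbf 1_{\{j=M\}}w_{l+1}^1 .
\end{align*}
The linear part is skew-symmetric. It is a direct sum of copies of $H_M$ plus a coupling matrix. The graph of the coupling consists of the path $b,\xi_0,w_1^1$ and disjoint edges, so its norm is $\sqrt2$. Thus $F$ is monotone, with Lipschitz constant at most $\pi+\sqrt2<5$.

\paragraph{The trajectory}
By~\eqref{eq:closed}, pass $k$ sets a coordinate $c$ to the projection onto its interval of
\begin{equation}\label{eq:unproj}
-\sum_{i<k}a_iF_c(x_i)-a_kF_c(y),
\end{equation}
where $y$ is the current point. We claim the following.
\begin{enumerate}
\item[(a)] Pass $k\le k_1$ sets $\xi_0=A_k$, and $b=0$ throughout the passes $k<k_1$.
\item[(b)] For each $l$, $w_l=0$ throughout the passes $k<k_l$, and pass $k_l$ sets $w_l=s_l\nu_l$.
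\item[(c)] For $1\le l<J$, after its update in pass $k_l$, the variable $\xi_l$ equals $R_l$ at least until $w_{l+1}^1$ is updated in pass $k_{l+1}$.
\end{enumerate}
We argue by induction over the block updates. In each case below, we assume the claims for all earlier updates and evaluate~\eqref{eq:unproj}.

\emph{The coordinates $\xi_0$, $b$ and $w_1^1$.} While $b$ and $w_1^1$ have not moved, $F_{\xi_0}=-1$. This covers all updates of $\xi_0$ through pass $k_1$, in which its block comes first. For $k<k_1$, the value of~\eqref{eq:unproj} for $b$ and for $w_1^1$ is at most $\sum_{i\le k}a_i(A_i-\theta_1)$. This is nonpositive, because the running weighted averages of the increasing sequence $A_i$ increase. In pass $k_1$, the value for $w_1^1$ is $\sum_{i\le k_1}a_i(A_i-\theta_1)=s_1$.

\emph{The coordinates $w_l^j$ with $j\ge2$, through pass $k_l$.} Their components of $F$ vanish before pass $k_l$. In that pass they are updated after $w_l^1$, in increasing order of $j$. So~\eqref{eq:unproj} equals $\alpha_l\sum_{i<j}s_l\nu_l^i/(j-i)=s_l\nu_l^j$, which is feasible.

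\emph{The coordinate $\xi_l$, $1\le l<J$, after pass $k_l$.} While $w_{l+1}^1$ has not moved, $-F_{\xi_l}=\sum_{i<M}w_l^i/(M-i)\ge0$. Thus every term of~\eqref{eq:unproj} is nonnegative, and the term $i=k_l$ equals $R_l$. The projection is therefore $R_l$.

\emph{The coordinate $w_{l+1}^1$, $1\le l<J$.} For $k<k_l$, the value of~\eqref{eq:unproj} is $-\theta_{l+1}A_k\le0$. For $k_l\le k\le k_{l+1}$, it is at most
\[
R_l(A_k-B_l)-\theta_{l+1}A_k=R_lB_l\Big(\frac{A_k}{B_{l+1}}-1\Big),
\]
with equality when $k>k_l$. This is nonpositive for $k<k_{l+1}$ and equals $s_{l+1}$ for $k=k_{l+1}$. The induction is complete.

\paragraph{The gap}
Let $x^*$ be the point with $\xi_0=\theta_1$, $b=1$, $\xi_J=A_K$, and all other coordinates zero. It is feasible, $F(x^*)\ge0$, and $\innp{F(x^*),x^*}=0$. So $x^*$ solves~\eqref{eq:P}, and we take $D=\|x^*\|$. For $j<M$, the component of $F(x^*)$ at $w_J^j$ is at least $A_K/(M-j)$. All iterates are nonnegative, so keeping only pass $k_J$ in the average gives
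\[
\Gap_D(\tilde x_K)\ge\innp{F(x^*),\tilde x_K}\ge\frac{\alpha_J}{A_K}\sum_{j<M}\frac{A_K}{M-j}\,s_J\nu_J^j=R_J .
\]

It remains to bound $R_J$ from below. Unrolling the recursion, $\nu_l^j$ is the sum of $\prod_i(\alpha_l/d_i)$ over all sequences of positive integers $d_i$ with sum $j-1$. Keep only the sequences of length $n$ with all terms at most $r$. Their sums are at most $nr\le M-2$, so $\sum_{j<M}\nu_l^j\ge(\alpha_lh)^n$. Since $\alpha_lh\ge2$, \eqref{eq:num} gives
\[
\alpha_l\nu_l^M\ge\frac{\alpha_l^2}m(\alpha_lh)^n\ge m^2(\alpha_lh)^3 .
\]
Let $P=\prod_l(\alpha_lh)$. A product of numbers that are at least $2$ is at least their sum, so $P\ge hA_K/4\ge A_K$ by~\eqref{eq:select}. As $\theta_1\le B_1$, we have $s_1\ge\alpha_1\tau$. Also $\prod_{l<J}(B_l/B_{l+1})\ge\tau/A_K$, including when the product is empty. Therefore
\[
R_J\ge\frac{\tau^2}{A_K}\prod_{l=1}^J\alpha_l\nu_l^M\ge\frac{m^2P^3}{mP}=mP^2 .
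\]
Finally, $D^2=\theta_1^2+1+A_K^2\le3P^2$, so $R_J\ge mD^2/3=mLD^2/15$. \qed

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Let $N=2K$, $\delta=1/N$ and $R=\frac52\sqrt N$, and normalize so that $L=2$ and $D^2=mR^2$. The bound to be proved is then $\Gap_D(\bar x)\ge m/4$. We may assume that the output is always feasible, since otherwise its gap is infinite.

\paragraph{The operator}
Let $\chi(t)=\max\{t-\delta,0\}$, and define the nonexpansive map
\[
T(\xi)=\big(3-\chi(\xi_N),\,\chi(\xi_1),\dots,\chi(\xi_{N-1})\big),\qquad\xi\in\R^N.
\]
Let $V_1,\dots,V_m$ be independent, uniformly random $n\times N$ matrices with orthonormal columns, and denote the columns of $V_j$ by $v_{j,1},\dots,v_{j,N}$. Let $\Pi$ be the projection onto the ball of radius $R$ in $\R^n$, and set
\[
F^j(x)=x^j-V_jT(V_j^T\Pi x^j).
\]
Since $I-F$ is nonexpansive, $F$ is monotone and $2$-Lipschitz. Each $F^j$ depends only on $x^j$, so we may take $Q^j$ to be four times the projection onto block $j$. This gives $\hat L=2$.

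Let $\xi^*_i=2-(i-1)\delta$ and $\xi'=\xi^*+\frac12(1,\dots,1,-1)$. Both vectors have norm at most $R$, and direct substitution gives
\[
\xi^*-T(\xi^*)=0,\qquad\xi'-T(\xi')=(0,\dots,0,-1),\qquad\xi'_N=\tfrac12+\delta .
\]
Thus block $j$ contributes zero to $\Gap(\bar x;u)$ if $u^j=V_j\xi^*$, and it contributes $\frac12+\delta-\innp{v_{j,N},\bar x^j}$ if $u^j=V_j\xi'$. Choosing the better option in each block gives
\begin{equation}\label{eq:count}
\Gap_D(\bar x)\ge\tfrac12\,\big|\{j:\innp{v_{j,N},\bar x^j}\le\delta\}\big| .
\end{equation}

\paragraph{The information in a query}
Run the algorithm against a modified oracle. When answering the $q$th query to block $j$, this oracle replaces the entries $i\ge q$ of $V_j^T\Pi x^j$ by zero before applying $T$. Its answer involves only the columns $v_{j,i}$ with $i\le q$. Hence the $q$th query to block $j$, and whether it is made, are determined by the algorithm's random bits, the matrices $V_{j'}$ with $j'\ne j$, and $v_{j,1},\dots,v_{j,q-1}$. Given these, each $v_{j,i}$ with $i\ge q$ is uniform on the unit sphere of a subspace of dimension at least $n-N$. By Chebyshev's inequality, the probability that this query is made and has $\innp{v_{j,i},\Pi x^j}>\delta$ is at most
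\[
\eta=\frac{R^2}{\delta^2(n-N)}.
\]
Likewise, the event that block $j$ receives fewer than $N$ queries, and the output on that event, are determined without $v_{j,N}$. So the probability that this event occurs and $\innp{v_{j,N},\bar x^j}>\delta$ is at most $\eta$.

Choose $n$ so that $m(N^2+1)\eta\le\frac12$. With probability at least $\frac12$, none of the exceptional events occurs. In that case the modified oracle gives the true answers, because $\chi$ vanishes on $(-\infty,\delta]$, and the modified run coincides with the true run. There are at most $mK=mN/2$ queries, so at least $m/2$ blocks receive fewer than $N$ of them. Then~\eqref{eq:count} gives $\Gap_D(\bar x)\ge m/4$. By averaging, some fixed choice of $V_1,\dots,V_m$ has this property with probability at least $\frac12$ over the algorithm's random bits. \qed

\end{document}
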